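# A short elementary proof of the reduction theorem for Bruck loops of 2-power exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumeister, Stein and Stroth determined the groups associated with finite Bruck loops of 2-power exponent, under a hypothesis on their simple sections. Their proof depends on the classification of finite simple groups, through both the classification of minimal non-soluble Bruck loops and the Schreier conjecture. We prove the full theorem from the definitions, using only textbook group theory and one short induction.

## 1. Introduction

All groups are finite. A *loop folder* $(G,H,K)$ consists of a group $G$, a subgroup $H$, and a subset $K\ni 1$ that is a right transversal to every conjugate of $H$. The rule $a\circ b\in K\cap Hab$ makes $K$ a loop. In this paper, **folder** means a BX2P-folder in the sense of [BSS], that is, a loop folder such that:

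* $K$ is a twisted subgroup: $a^{-1},\,aba\in K$ for all $a,b\in K$;
* $K$ consists of 2-elements and is invariant under conjugation by $H$;
* $(K,\circ)$ is a Bruck loop. Given the first condition, this amounts to the automorphic inverse property: for $a,b,c\in K$, if $ab\in Hc$ then $a^{-1}b^{-1}\in Hc^{-1}$.

Bars denote images in $\bar G=G/O_2(G)$. A non-abelian simple group $T$ is **passive** if $\bar G=\bar H$ for every folder with $F^*(\bar G)\cong T$. Let $\mathcal F$ consist of $9$ and the Fermat primes $q\ge5$.

**Theorem.** *Let $(G,H,K)$ be a folder with $G=\langle K\rangle$. Suppose that, for every component $S$ of $\bar G$, the group $S/Z(S)$ is passive or isomorphic to $\mathrm{PSL}_2(q)$ with $q\in\mathcal F$. Then:*

1. *$\bar G=D_1\times\dots\times D_e$ for some $e\geq0$;*
2. *$D_i\cong \mathrm{PGL}_2(q_i)$ with $q_i\in\mathcal F$;*
3. *$D_i\cap\bar H\cong q_i:(q_i-1)$ is a Borel subgroup of $D_i$;*
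4. *$F^*(G)=O_2(G)$.*

This contains [BSS, Theorem 1], which imposes the hypothesis on all non-abelian simple sections of $G$.

**Previous work.** Aschbacher [A] and Aschbacher, Kinyon and Phillips [AKP, Theorem 3] determined the structure of the groups of minimal non-soluble Bruck loops, using the classification of finite simple groups. Examples with $q=5$ were found in [N] and [BS1].

The proof in [BSS] is the only proof of the theorem that I know. It starts from [AKP, Theorem 3], and proceeds by a seven-step induction producing "anchor groups" and then an eight-step induction. It also uses the Schreier conjecture, Dickson's list of subgroups of $\mathrm{PSL}_2(q)$, Schur multipliers and the Atlas.

Stein [S] showed, using the classification, that the hypothesis on simple groups always holds; see [BS2] for the consequences. That separate result is neither used nor reproved here.

**What is new.** The contribution is the proof, which uses none of the results just listed. It has three new ingredients.

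* Lemma 4 shows directly that an $H$-invariant subgroup meeting $H$ in a 2-group is a 2-group. It replaces both [AKP, Theorem 3] and the Schreier conjecture, and it allows a one-step reduction of each component to the almost simple case.
* The direct product is read off from an action on a product of projective lines, without induction.
* Conclusion (4), which [BSS] derives from [AKP], follows from a short calculation with involutions.

Lemmas 1–3 are known. They go back to Heiss, [A] and [AKP] (see [BSS, §§2–3]), and we prove them in full. From [BSS, §4] we also borrow the ideas of splitting an element into coordinates in Lemma 5, the count of involutions in Lemma 6, and Steps 1 and 2 of Section 5.

## 2. Textbook facts

We use the following facts about a finite group $Y$; see [I, Chapters 2–5 and 9].

**(G1)** (Baer) If $t\in Y$, $t^2=1$, and $tt^g$ is a 2-element for all $g\in Y$, then $t\in O_2(Y)$.

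**(G2)** (Coprime action) If $X\le Y$ has odd order, then $C_Y(X)$ maps onto the centralizer of $X$ in $Y/O_2(Y)$.

**(G3)** A component (a subnormal quasisimple subgroup) lies in or centralizes any given normal subgroup. It centralizes all other components, and its centre lies in $F(Y)$. The product $F^*(Y)$ of $F(Y)$ and the components contains its own centralizer. By the three subgroups lemma, if $S$ is perfect and $[S,y]$ centralizes $S$, then $[S,y]=1$.

**(G4)** (Transfer) If $Y$ has abelian Sylow $r$-subgroups, then $r\nmid |Y'\cap Z(Y)|$.

Let $q\in\mathcal F$ be a power of the prime $p$. Then $q-1\geq4$ is a power of 2 and $(q+1)/2$ is odd. The groups
$$T=\mathrm{PSL}_2(q)\ \le\ D=\mathrm{PGL}_2(q)\ \le\ A=\mathrm{P\Gamma L}_2(q)=\mathrm{Aut}(T)$$
act on the projective line, whose points we identify with the Sylow $p$-subgroups of $T$. The following facts are standard; see [Hu, II.8] and [W, §3.3].

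**(L1)** Each Sylow $p$-subgroup of $T$ is self-centralizing in $A$, and any two distinct ones generate $T$. For odd $r\neq p$, the Sylow $r$-subgroups of $T$ are cyclic.

**(L2)** If $1\ne y\in T$ has odd order, then $C_T(y)$ is either a Sylow $p$-subgroup or a cyclic group $R$ of order $(q+1)/2$. We have $|N_T(R)|=q+1$. Every involution of $D$ inverts a $T$-conjugate of $R$, since both classes of involutions occur among the reflections of the dihedral group $N_D(R)$.

**(L3)** $A=D$ unless $q=9$, in which case the involutions of $A\setminus D$ are the 30 conjugates of $x\mapsto x^3$. An involution of $A$ fixes no point if and only if it lies in $D\setminus T$.

## 3. Basic properties of folders

In this section and the next, $(G,H,K)$ is an arbitrary folder. Since $K=K^{-1}$ is a transversal to each $H^g$,
$$KK\cap H^g=\{1\}\qquad\text{for all } g\in G. \tag{$*$}$$
Call $U\le G$ a *subfolder* if $(U,U\cap H,U\cap K)$ is a folder.

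**Lemma 1.** *A subgroup $U$ is a subfolder if it contains $H$, or contains $K$, or satisfies $C_G(X)\le U\le N_G(X)$ for some $X\le H$. In the last case, its image in $U/X$ is also a folder.*

*Proof.* Let $u=hk\in U$ with $h\in H$ and $k\in K$. We claim that $h,k\in U$. This is clear in the first two cases. In the third, $kXk^{-1}=X^h\le H$. So for $x\in X$ we have $k^xk^{-1}=x^{-1}(kxk^{-1})\in KK\cap H=\{1\}$, and $k\in C_G(X)\le U$.

Thus $|U\cap K|=|U:U\cap H|$. The elements of $U\cap K$ lie in distinct cosets of each conjugate of $U\cap H$, so we have a loop folder. The other axioms are inherited. Factoring out a normal subgroup contained in $U\cap H$ preserves the axioms and the loop. ∎

**Lemma 2.** *The map $hk\mapsto hk^{-1}$ ($h\in H$, $k\in K$) is an automorphism of $G$. Let $G^+=G\rtimes\langle\tau\rangle$, where $\tau$ has order 2 and induces this automorphism. Then $\Lambda=\tau K$ is a normal set of involutions in $G^+$, and $\tau\in O_2(G^+)$. Consequently $\bar K$ is a normal subset of $\bar G$, and $t^2=1$ for all $t\in\bar K$.*

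*Proof.* Denote the map by $g\mapsto g^\tau$. For $a,b\in K$, the automorphic inverse property lets us write $ab=hc$ and $a^{-1}b^{-1}=h'c^{-1}$ with $h,h'\in H$ and $c\in K$. Then $ba^2b=c\,h'^{-1}h\,c$, so
$$h'^{-1}h=c^{-1}(ba^2b)c^{-1}\in K\cap H=\{1\}.$$
Hence $(ab)^\tau=a^{-1}b^{-1}$. For $h_1,h_2\in H$ we now get
$$(h_1a\,h_2b)^\tau=h_1h_2(a^{h_2}b)^\tau=h_1a^{-1}\,h_2b^{-1}.$$
So the map is an automorphism, and its square is the identity.

We have $(\tau a)^2=1$. The conjugates of $\tau a$ by $h\in H$, $k\in K$ and $\tau$ are $\tau a^h$, $\tau kak$ and $\tau a^{-1}$, so $\Lambda$ is normal. Each $\tau\tau^g$ lies in $K$, so $\tau\in O_2(G^+)$ by (G1). Finally, $G^+/O_2(G^+)$ is naturally isomorphic to $\bar G$, and $\Lambda$ maps onto $\bar K$. ∎

**Lemma 3.**

(a) *No element of $\bar K$ inverts a non-trivial element of odd order that is conjugate into $\bar H$.*

(b) *If $H\le U\le G$ and $|G:U|$ is odd, then $U=G$. In particular, if $H$ is a 2-group then so is $G$.*

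(c) *If $y\in\bar H$ has odd order, then $\bar H$ contains every subnormal subgroup of odd order of $C_{\bar G}(y)$. In particular, $F(\bar G)\le\bar H$.*

*Proof.* (a) Suppose otherwise. After conjugating, some $\lambda\in\Lambda$ inverts an element $\bar h\ne1$ of odd order, where $h\in H$. The element $\lambda\lambda^h\in G$ has image $\bar h^2$. So it lies in $O_2(G)H$ and has a power $w$ of odd prime order. By Sylow's theorem in $O_2(G)H$, $w$ is conjugate into $H$. But $\lambda$ inverts $w$, so $\lambda w$ is conjugate to $\lambda$. Then $w\in\Lambda\Lambda=KK$, contrary to $(*)$.

(b) Put $m=|G:U|$. Since $U=H(U\cap K)$ is $\tau$-invariant, $U\langle\tau\rangle$ is a subgroup of index $m$ in $G^+$. It contains $|U:H|=|\Lambda|/m$ elements of the normal set $\Lambda$. Hence the elements of $\Lambda$ fix on average exactly one of its $m$ cosets. Each fixes at least one, as $m$ is odd, and $\tau\in O_2(G^+)$ fixes all of them. So $m=1$. For the last assertion, take a Sylow 2-subgroup $U\geq H$.

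(c) Lift $y$ to $x\in H$ of odd order, and put $C=C_G(x)$. By (G2), $\bar C=C_{\bar G}(y)$. Let $M$ be the preimage in $C$ of $O_{2'}(\bar C)$. By Lemma 1, applied twice, $MC_H(x)$ is a subfolder. Its subgroup $(C\cap O_2(G))C_H(x)$ has odd index, so (b) gives $O_{2'}(\bar C)\le\bar H$, as required. For the last assertion, take $y=1$ and note that $|F(\bar G)|$ is odd. ∎

## 4. The key lemma and the components

**Lemma 4.** *If $N\le G$ is normalized by $H$ and $N\cap H$ is a 2-group, then $N$ is a 2-group.*

*Proof.* Take a counterexample with $|G|$ minimal. As $NH$ is a subfolder, $G=NH$, and so $N\trianglelefteq G$. As $N\langle K\rangle$ is a subfolder, also $G=N\langle K\rangle$.

Let $p$ be an odd prime dividing $|H|$, and let $x\in H$ have order $p$. Then $C_N(x)$ embeds as a normal subgroup in the smaller folder $C_G(x)/\langle x\rangle$. It meets $C_H(x)/\langle x\rangle$ in the image of the 2-group $C_{N\cap H}(x)$. By minimality, $C_N(x)$ is a 2-group. Hence
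$$|N|\equiv|C_N(x)|\not\equiv0 \pmod p,$$
and $H$ contains a Sylow $p$-subgroup of $G=NH$. If $s,t\in\bar K$, then $s$ inverts $st$, so Lemma 3(a) shows that $p$ does not divide the order of $st$.

Since $|\bar G/\bar N|$ divides $|H|$, every such product $st$ therefore maps to a 2-element of $\bar G/\bar N$. This group is generated by the image of $\bar K$, so it is a 2-group by (G1). Then $H/(H\cap N)\cong G/N$ is a 2-group, and hence so is $H$. By Lemma 3(b), $G$ is a 2-group, a contradiction. ∎

**Lemma 5.** *If $S$ is a component of $\bar G$ and $C_{\bar H}(S)$ is a 2-group, then $S$ is simple and $F^*(\bar G)=S$.*

*Proof.* By Lemma 3(c), the odd-order group $F(\bar G)$ lies in $C_{\bar H}(S)$. So it is trivial, and all components are simple.

Suppose that $E\ne S$ is a component. Let $N=E_1\times\dots\times E_m$ be the product of its $\bar H$-conjugates. By Lemma 4, applied to the preimage of $N$, the group $N\cap\bar H$ contains an element $y=y_1\cdots y_m\neq1$ of odd order, with $y_i\in E_i$. Each $y_i$ is central in $C_N(y)$, which is subnormal in $C_{\bar G}(y)$. So $y_i\in\bar H$ by Lemma 3(c). Some $y_i$ is non-trivial, and an $\bar H$-conjugate of it lies in $E\cap\bar H\le C_{\bar H}(S)$. This is a contradiction. ∎

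**Lemma 6.** *If $F^*(\bar G)=T\cong\mathrm{PSL}_2(q)$, where $q\in\mathcal F$ is a power of the prime $p$, then $\bar H$ contains a Sylow $p$-subgroup of $T$.*

*Proof.* We have $T\le\bar G\le A$, in the notation of Section 2. If $1\ne y\in T\cap\bar H$ has odd order, then $C_T(y)\le\bar H$ by (L2) and Lemma 3(c). So it suffices to show that $p$ divides $|T\cap\bar H|$.

Suppose it does not. An element $y$ as above exists by Lemma 4, and so $\bar H$ contains $R=C_T(y)$, of order $(q+1)/2$. By (L2) and Lemma 3(a), $\bar K\cap D=\{1\}$. Since
$$1<|T:T\cap\bar H|\le|\bar G:\bar H|\le|\bar K|,$$
(L3) gives $q=9$ and $|T:T\cap\bar H|\le31$. But now $|T|=360$ and $|T\cap\bar H|$ divides 40, so $R\trianglelefteq T\cap\bar H$ by Sylow's theorem. Thus $|T:T\cap\bar H|\ge|T:N_T(R)|=36$, a contradiction. ∎

**Proposition 7.** *Let $S$ be a component of $\bar G$. If $S/Z(S)$ is passive, then $S\le\bar H$. If $S/Z(S)\cong\mathrm{PSL}_2(q)$, where $q\in\mathcal F$ is a power of the prime $p$, then $\bar H$ contains a Sylow $p$-subgroup of $S$.*

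*Proof.* Choose $X$ maximal among the odd-order subgroups of $H$ with $[\bar X,S]=1$. Put
$$U=N_G(X),\qquad V=N_H(X),\qquad W/X=O_2(U/X).$$
Since $U\cap O_2(G)\le W$, we can identify $U/W$ with $\bar U/\bar W$. Tildes denote images in this group.

By (G2), $S\le\bar U$. As $S$ is perfect, $S\not\le\bar X$, and $\bar W/\bar X$ is a 2-group, we have $S\not\le\bar W$. So $[S,\bar W]=1$ by (G3), and $\tilde S$ is a component of $\tilde U$.

An element of odd order in $C_{\tilde V}(\tilde S)$ lifts to some $y\in V$ of odd order. Then $[S,\bar y]\le\bar W$, so $[S,\bar y]=1$ by (G3). The maximality of $X$ gives $y\in X$. Thus $C_{\tilde V}(\tilde S)$ is a 2-group. Lemma 5, applied to the folder $U/X$, yields
$$F^*(\tilde U)=\tilde S\cong S/Z(S).$$
In the passive case $\tilde S\le\tilde V$, by definition. In the other case $\tilde V$ contains a Sylow $p$-subgroup of $\tilde S$, by Lemma 6.

Now let $s\in S$ have odd order, with $\tilde s\in\tilde V$. Then $sw\in\bar H$ for some $w\in\bar W$. Choose a power $n$ of 2 with $w^n\in\bar X\le\bar H$. Then $s^n=(sw)^nw^{-n}\in\bar H$, so $s\in\bar H$. Both assertions follow, since $S$ is generated by its elements of odd order and Sylow subgroups of $\tilde S$ lift to Sylow subgroups of $S$. ∎

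## 5. Proof of the Theorem

Assume the hypotheses of the Theorem, so that $\bar G=\langle\bar K\rangle$.

**Step 1. Every component $S$ of $\bar G$ is normal.**

Suppose that $S^t\ne S$ for some $t\in\bar K$. By Proposition 7, there is an odd prime $p$ dividing $|S/Z(S)|$ such that $\bar H$ contains Sylow $p$-subgroups of both $S$ and $S^t$. Take a $p$-element $y\in S\setminus Z(S)$. As $[S,S^t]=1$, the element $y^{-1}y^t$ is a non-trivial $p$-element conjugate into $\bar H$. It is inverted by $t$, contrary to Lemma 3(a).

**Step 2. Every normal subgroup $M$ of $\bar G$ contained in $\bar H$ is central.**

For $t\in\bar K$ and $m\in M$, the element $tt^m\in M$ is inverted by $t$, so it is a 2-element by Lemma 3(a). By (G1), $t\in O_2(M\langle t\rangle)$. Hence $[M,t]\le O_2(M)=1$, as required.

It follows that $Z=F(\bar G)$ is central and that no component lies in $\bar H$. By Proposition 7, the components $S_1,\dots,S_e$ therefore satisfy $T_i=S_i/Z(S_i)\cong\mathrm{PSL}_2(q_i)$, where $q_i\in\mathcal F$ is a power of a prime $p_i$. Moreover, $\bar H$ contains a Sylow $p_i$-subgroup $Q_i$ of $S_i$. Conjugation defines a homomorphism
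$$\pi=(\pi_1,\dots,\pi_e):\bar G\longrightarrow\prod_i\mathrm{Aut}(T_i),$$
whose kernel is $Z$ by (G3). Put $D_i=\mathrm{PGL}_2(q_i)\le\mathrm{Aut}(T_i)$. Let $\Omega_i$ be the projective line of $T_i$, and let $\infty_i\in\Omega_i$ be the image of $Q_i$.

**Step 3. The image of $\pi$ is $D_1\times\dots\times D_e$.**

The group $\bar H$ fixes $\infty_i$. Otherwise $\bar H\cap S_i$ would map onto $T_i$ by (L1), and so would equal the perfect group $S_i$.

Suppose that $t\in\bar K$ fixes $\infty_i$. Then $t$ normalizes $Q_i$, the unique Sylow $p_i$-subgroup of $Q_iZ(S_i)$. For $y\in Q_i$, it inverts $y^{-1}y^t\in Q_i$, so $y^t=y$ by Lemma 3(a). By (L1), $\pi_i(t)=1$. Conjugating and using (L3), we obtain, for all $t\in\bar K$:
$$\pi_i(t)=1\ \text{ if $t$ fixes a point of }\Omega_i,\qquad \pi_i(t)\in D_i\setminus T_i\ \text{ otherwise.}\tag{$**$}$$
In particular, $\prod T_i\le\pi(\bar G)\le\prod D_i$.

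Now $\bar G=\bar H\bar K$ is transitive on $\prod\Omega_i$, and $\bar H$ fixes $\infty=(\infty_1,\dots,\infty_e)$. So for each $i$, some $t\in\bar K$ moves the $i$th coordinate of $\infty$ and fixes all the others. By $(**)$, $\pi(t)\in D_i\setminus T_i$. Hence $\pi(\bar G)=\prod D_i$.

**Step 4. $Z=1$.**

The group $Z$ has odd order, and $\bar G$ is generated by elements of order at most 2, so $Z\le\bar G'$. By (G4), it suffices to show that $\bar G$ has abelian Sylow $r$-subgroups for every odd prime $r$. The central product $ZS_1\cdots S_e$ has index $2^e$ in $\bar G$. So we need only show that a Sylow $r$-subgroup $P$ of $S_i$ is abelian.

This is clear if $P/(P\cap Z)$ is cyclic. Otherwise (L1) gives $q_i=9$, $r=3$ and $P/(P\cap Z)\cong(\mathbb F_9,+)$. By Step 3, some $g\in\bar G$ normalizes $P$ and acts on this quotient as multiplication by a generator $\zeta$ of $\mathbb F_9^\times$. Over $\mathbb F_3$ this map has determinant $\zeta^4=-1$. Commutation is an alternating bilinear map on this 2-dimensional space, so $g$ inverts $P'$. But $P'\le Z$ is central in $\bar G$ and has odd order. Hence $P'=1$.

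This proves **(1)** and **(2)**, and we identify $\bar G$ with $\prod D_i$. By $(**)$, the only element of $\bar K$ that fixes $\infty$ is $1$. As $\bar G=\bar H\bar K$, the group $\bar H$ is the full stabilizer of $\infty$. This proves **(3)**. Also by $(**)$,
$$\bar K\cap\bar H=\{1\}=\bar K\cap\prod T_i.\tag{$***$}$$

**Step 5. $F^*(G)=O_2(G)$.**

Since $F(\bar G)=1$, we have $F(G)=O_2(G)$. Suppose that $G$ has a component $L$. Then $\bar L=T_i$ for some $i$. Being a component of $G^+$, the group $L$ centralizes $O_2(G^+)$, which contains $O_2(G)$ and $\tau$. In particular, if $hk\in L$ with $h\in H$ and $k\in K$, then $hk=(hk)^\tau=hk^{-1}$, so $k^2=1$.

The proper subgroup $T_i\cap\bar H$ of the simple group $T_i$ has even order. So we can choose $L$-conjugate elements $a,b\in L$ whose images are involutions, with $\bar a\in\bar H$ and $\bar b\notin\bar H$. Since $a^2\in L\cap O_2(G)\le Z(L)$, we have $a^2=b^2$.

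Write $a=h_0k_0$ with $h_0\in H$ and $k_0\in K$. By $(***)$, $k_0\in O_2(G)$, so $k_0$ commutes with $a$. Therefore
$$b^2=a^2=(ak_0)^2=h_0^2\in H.$$
Now write $b=hk$ with $h\in H$ and $k\in K$. By $(*)$,
$$h^{-2}b^2=k^hk\in H\cap KK=\{1\}.$$
So $\bar h^2=\bar b^2=1$. As $\bar h$ fixes $\infty$, (L3) gives $\bar h\in\prod T_j$. Then $\bar k=\bar h^{-1}\bar b\in\prod T_j$, so $\bar k=1$ by $(***)$. Thus $\bar b\in\bar H$, a contradiction. This proves **(4)** and completes the proof. ∎
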